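\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\Sigma}
\newcommand{\e}{\varepsilon}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[T-chains and infinite entropy]{T-chains in $3D$ Filippov Systems: An Exact Criterion for Infinite Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A T-chain is a crossing orbit which leaves a T-singularity along one cone of its nonsmooth diabolo and returns along the other. Gomide and Teixeira obtained a Smale horseshoe of crossing orbits when one cone returns as a whole and meets the other transversally.

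We remove both hypotheses and strengthen the conclusion. The crossing orbits near a T-chain have robustly infinite topological entropy if, and only if, each cone has points outside the solid bounded by the other. For transverse chains, and for analytic chains with this property, the orbits staying at distance $\e$ from the singularity have entropy asymptotic to $T^{-1}\log\log(1/\e)$, where $T$ is the travel time of the chain. This law extends to networks of T-singularities. All remaining analytic chains have finite entropy, and we determine when it is positive.
\end{abstract}

\maketitle

\section{Introduction}

Motions whose law changes abruptly on a surface $\s=f^{-1}(0)$ are commonly modeled by Filippov systems \cite{F},
\[
Z(q)=\begin{cases}X(q),&f(q)>0,\\ Y(q),&f(q)<0.\end{cases}
\]
In dimension $3$, isolated points where both fields are tangent to $\s$ persist under perturbation. If both fields bend back towards $\s$, the point is called a T-singularity. Its local dynamics is studied in \cite{CJ,GT17,T}. For an open class of these points, the crossing orbits which arrive at or depart from the point fill two cones, the \textit{nonsmooth diabolo}.

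In \cite{GT}, Gomide and Teixeira began the study of T-chains, the orbits lying on both cones. They assume that the whole unstable cone is carried back to the singularity by a cylinder of crossing orbits (conditions (TC)), and that it meets the stable cone transversally (condition (R)). Their main theorem provides a Smale horseshoe of crossing orbits, and hence positive entropy.

A T-chain gives a homoclinic orbit of a saddle of a surface map, so the theory of homoclinic tangencies is relevant. Topological crossings produce positive entropy \cite{BW}. One-sided tangencies were divided into three classes in \cite{GaS}, and contacts of arbitrary order are treated in \cite{GLM,HW} when the product of the eigenvalues differs from $1$. At a T-singularity this product is always $1$. For quadratic tangencies to such saddles, Gonchenko and Shilnikov found an invariant $\tau$ which governs the existence of horseshoes, and H\'enon maps appear at $\tau=0$; see \cite{GS,DGG}. Infinite entropy is known in Filippov systems for return maps along sliding orbits \cite{NPV}, and as an effect of non-uniqueness of solutions \cite{ACV}.

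The goal of this work is to find the exact condition behind the theorem of \cite{GT} and to measure the resulting chaos. Theorem \ref{A} characterizes the T-chains with robustly infinite entropy, assuming neither a cylinder nor any non-degeneracy. Only orbits which never slide are counted. Theorem \ref{B} gives the exact rate at which the entropy diverges. Theorem \ref{C} treats the other chains, some of which have no recurrence nearby. For analytic systems, these results decide for every T-chain whether the entropy is zero, positive or infinite, with one borderline case reduced to an explicit H\'enon map.

The mechanism is that an orbit can turn any number of times around the singularity in bounded time. We write the orbits as solutions of equations in Shilnikov's cross form. Lower bounds for the entropy come from a fixed point argument, and upper bounds from a variant of Gromov's volume argument \cite{G}.

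Section \ref{basic} fixes the terminology. Section \ref{setting} sets the problem and states the results, which are proved in Section \ref{proofs}. A model realizing all cases is built in Section \ref{model}, and Section \ref{further} lists what remains open. Two preparatory lemmas are proved in the Appendix.

\section{Basic Concepts}\label{basic}

Let $M$ be an oriented Riemannian $3$-manifold, for instance an open subset of $\R^3$. Let $f:M\to\R$ be smooth with regular value $0$, and put $\s=f^{-1}(0)$ and $M^\pm=\{\pm f>0\}$. For $2\le r\le\infty$, let $\Omega^r$ be the space of pairs $Z=(X,Y)$ of $C^r$ vector fields defined near $\overline{M^+}$ and $\overline{M^-}$, respectively, with the $C^r$ topology. We call $Z$ \textbf{analytic} if $M,\s,X,Y$ are real analytic.

The \textbf{crossing region} is $\s^c=\{q\in\s;\ Xf(q)Yf(q)>0\}$, and $\s^{c+}$ is its part where $Xf>0$. A \textbf{crossing orbit} is a concatenation of arcs of $X$ in $\overline{M^+}$ and of $Y$ in $\overline{M^-}$ which meets $\s$ only in $\s^c$. It is \textbf{complete} if it is defined for all $t\in\R$.

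A \textbf{crossing set} is a nonempty compact union of complete crossing orbits. On such a set, $Z$ defines a continuous flow. A \textbf{crossing horseshoe} is a crossing set which is the suspension of a horseshoe (a transitive, locally maximal, hyperbolic Cantor set) of a return map to $\s$.

\begin{definition}
For an open set $U$, let $h(U)=h(Z,U)$ be the supremum of the topological entropies of the flow on the crossing sets contained in $U$, or $0$ if there are none. For a compact set $\Gamma$, put $h(\Gamma)=\inf_{U\supset\Gamma}h(U)$.
\end{definition}

We use the variational principle, Abramov's formula $h_\mu/\int\vartheta\,d\mu$ for the entropy of a suspension with roof $\vartheta$, and two theorems on diffeomorphisms of closed surfaces.
\begin{enumerate}
\item[(K)] If $F$ is $C^2$ and $\mu$ is ergodic with $h_\mu(F)>\zeta>0$, every neighborhood of $\operatorname{supp}\mu$ contains a horseshoe of entropy larger than $\zeta$ (Katok; see \cite[Theorem S.5.9]{KH}).
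\item[(N)] If $F_j\to F$ in $C^\infty$ and ergodic measures $\mu_j$ of $F_j$ converge to $\mu$, then $\limsup h_{\mu_j}(F_j)\le h_\mu(F)$ (Yomdin and Newhouse \cite{N}; see \cite[\S1]{BCS}).
\end{enumerate}
Both apply to orientation-preserving embeddings of finitely many disjoint closed planar discs into the plane. Indeed, such embeddings extend to the sphere, and convergent ones have convergent extensions.

\section{Setting the Problem and Main Results}\label{setting}

\subsection{T-chains and T-networks}
A point $p\in\s$ is a \textbf{T-singularity} if $Xf(p)=Yf(p)=0$, $X^2f(p)<0<Y^2f(p)$, and the curves $Xf=0$ and $Yf=0$ of $\s$ are transverse at $p$. Near $p$, the arcs of $X$ and $Y$ with ends on $\s$ define involutions $\phi_X,\phi_Y$ of $\s$. Put $\phi=\phi_Y\circ\phi_X$. Following \cite{GT}, we call $p$ \textbf{stable} if it is a hyperbolic saddle of $\phi$ whose local invariant manifolds, with $p$ removed, lie in $\s^c$.

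\begin{lemma}\label{local}
At a stable T-singularity $p$ there is a $C^1$ chart $(u,v)$ of $\s$ in which
\[
\phi(u,v)=\big(u/\ell(uv),\ \ell(uv)\,v\big),\qquad \ell(0)=\lambda_p\in(0,1).
\]
One can take $\ell$ constant. If $Z$ is analytic, one can instead take the chart and $\ell$ analytic. In either case the following hold near $p$.
\begin{enumerate}[i)]
\item Each $q\ne0$ with $u,v\ge0$ lies in $\s^{c+}$ and is joined to $\phi(q)$ by a crossing orbit in time $O(|q|)$.
\item The forward orbit of a point of $\s^{c+}$ with $u<0$, and the backward orbit of one with $v<0$, reach $\s\setminus\s^c$.
\item Each point at distance $d$ from $p$ lies on an arc of $X$ or $Y$ of duration $O(\sqrt d)$ with both ends on $\s$.
\end{enumerate}
\end{lemma}

For analytic systems we use the analytic chart unless stated otherwise. The orbits through $\{u=0,v>0\}$ form the \textbf{stable cone}, and those through $\{v=0,u>0\}$ form the \textbf{unstable cone}.

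\begin{definition}
A \textbf{connection} is a crossing orbit going from a stable T-singularity to a stable T-singularity. A \textbf{T-network} $\Gamma$ is the union of a finite set $P$ of stable T-singularities and finitely many connections between them, regarded also as a directed graph. A \textbf{T-chain} is a T-network with one singularity and one connection.
\end{definition}

\begin{remark}
By Lemma \ref{local}, the times of the successive turns of a connection $e$ around a singularity are bounded by a geometric series. So $e$ has a \emph{finite} travel time $T_e$. Finite-time passage through T-singularities is well known \cite{SJ}, although T-chains are described in \cite{GT} as taking infinite time.
\end{remark}

On each connection $e$ choose a point $q_e^-=(x_e,0)$ in the chart of its origin and a later point $q_e^+=(0,y_e)$ in the chart of its end, with $x_e,y_e>0$. Following crossing orbits gives an orientation-preserving local diffeomorphism $G_e=(g_e,k_e)$ sending $q_e^-$ to $q_e^+$. Write
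\begin{equation}\label{split}
g_e(x,v)=\psi_e(x)+v\,\tilde c_e(x,v),\qquad c_e=\tilde c_e(q_e^-)=\partial_vg_e(q^-_e),
\end{equation}
with $\tilde c_e$ continuous.

Near $q_e^-$, the unstable cone is $\{v=0\}$ and the stable cone is $\{g_e=0\}$. We call $\{v\le0\}$ and $\{g_e\le 0\}$ the \textbf{solid} unstable and stable cones. By Lemma \ref{local}, their interiors lie on the side where orbits cease to be crossing.

\subsection{Position of the cones}

\begin{definition}
A connection $e$ is \textbf{$u$-exposed} if, arbitrarily near $q_e^-$, the unstable cone has points outside the solid stable cone. It is \textbf{$s$-exposed} if, arbitrarily near $q_e^-$, the stable cone has points outside the solid unstable cone. It is \textbf{exposed} if both properties hold. It is \textbf{transverse} if $\psi_e'(x_e)\neq0$, and \textbf{isolated} if $x_e$ is an isolated zero of $\psi_e$.
\end{definition}

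These notions do not depend on the choices made. Transverse connections are exposed. For the others $c_e\ne0$, and \eqref{split} gives the following table, which also defines the words \textbf{blocked} and \textbf{nested}.

\begin{center}
\begin{tabular}{l|l|l}
germ of $\psi_e$ at $x_e$ & $c_e<0$ & $c_e>0$\\ \hline
takes both signs & exposed & exposed\\
$\psi_e\ge0$, $\psi_e\not\equiv0$ & exposed & nested, only $u$-exposed\\
$\psi_e\le0$, $\psi_e\not\equiv0$ & blocked & nested, only $s$-exposed\\
$\psi_e\equiv0$ & blocked & nested, neither
\end{tabular}
\end{center}

In the nested case, one solid cone locally contains the other. Blocked connections are neither $u$- nor $s$-exposed.

We now describe the orbits near $\Gamma$. For large $n$ and bounded $t$, the equation $s=\ell(st)^n$ has a unique solution $s_n(t)$ within $\lambda_p^n/2$ of $\lambda_p^n$, by the contraction principle. It is holomorphic in $t$, equals $\lambda_p^n(1+O(n\lambda_p^n))$, and satisfies $\phi^n(sx,y)=(x,sy)$ for $s=s_n(xy)$.

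\begin{definition}
A \textbf{$(\delta,N)$-code} is a sequence $(e_i,n_i,x_i,y_i)_{i\in\mathbb Z}$, where $(e_i)$ is a path in $\Gamma$, $n_i\ge N$, $|x_i-x_{e_i}|\le\delta$, $|y_i-y_{e_{i-1}}|\le\delta$, and
\begin{equation}\label{code}
G_{e_i}(x_i,s_iy_i)=(s_{i+1}x_{i+1},\,y_{i+1}).
\end{equation}
Here $s_i=s_{n_i}(x_iy_i)$ is computed at the origin $p_i$ of $e_i$. We call $n_i$ the \textbf{winding numbers} and $(e_i,n_i)$ the \textbf{itinerary}, and we put $\rho_i=\lambda_{p_i}^{n_i}$.
\end{definition}

\begin{lemma}[Coding]\label{coding}
For small $\delta$ and large $N$, each code defines a complete crossing orbit, and this orbit determines the code up to a shift. Moreover:
\begin{enumerate}[i)]
\item Given a neighborhood $U$ of $\Gamma$, these orbits lie in $U$ if $\delta$ is small and $N$ is large. Given $(\delta,N)$, every complete crossing orbit in a small enough neighborhood of $\Gamma$ has a $(\delta,N)$-code.
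\item The distance from the $i$-th passage to $p_i$ lies between $\rho_i/C$ and $C\rho_i^{1/2}$.
\item The time $\vartheta_i$ from turn $\lfloor n_i/2\rfloor$ of the $i$-th passage to turn $\lfloor n_{i+1}/2\rfloor$ of the next tends to $T_{e_i}$, uniformly, as $n_i,n_{i+1}\to\infty$ and $x_i\to x_{e_i}$.
\end{enumerate}
Thus crossing sets near $\Gamma$ are the suspensions, with roof $\vartheta_0$, of compact shift-invariant sets of codes.
\end{lemma}

\subsection{Main results}

\begin{mtheorem}\label{A}
Let $\gamma$ be any T-chain of $Z\in\Omega^r$. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is exposed.
\item For every small neighborhood $U$ of $\gamma$ there is $N$ such that every sequence in $\{N,N+1,\dots\}^{\mathbb Z}$ is the sequence of winding numbers of a complete crossing orbit in $U$. The orbit can be taken closed if the sequence is periodic.
\item For every neighborhood $U$ of $\gamma$, one has $h(\widetilde Z,U)=\infty$ for all $\widetilde Z\in\Omega^r$ near $Z$.
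\end{enumerate}
If $Z$ is analytic, they are also equivalent to $h(\gamma)=\infty$.

When they hold, $Z$ and all nearby systems have crossing horseshoes of arbitrarily large entropy in $U$. If $\gamma$ is transverse, the orbit in $(2)$ is unique.
\end{mtheorem}

Constant sequences give infinitely many closed crossing orbits whose periods tend to $T_\gamma$. A crossing set cannot contain a point of $\gamma$, but by Lemma \ref{coding} the horseshoes accumulate on all of $\gamma$.

Now let $\Gamma$ be a T-network. Define $h(U,\e)$ like $h(U)$, using only crossing sets at distance at least $\e$ from $P$. Delete from the graph the connections which are neither $u$- nor $s$-exposed. A strongly connected component of what remains is \textbf{active} if it contains a $u$-exposed and an $s$-exposed connection, possibly the same one. For a closed path $w$ with $|w|$ connections and total travel time $T_w$, put
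\[
\alpha(\Gamma)=\max\{|w|/T_w;\ w\text{ a simple cycle in an active component}\}.
\]
If no component is active, put $\alpha(\Gamma)=0$. For an exposed T-chain, $\alpha(\gamma)=1/T_\gamma$.

\begin{mtheorem}\label{B}
Let $\Gamma$ be a T-network of $Z\in\Omega^r$.
\begin{enumerate}
\item For every neighborhood $U$ of $\Gamma$,
\[
\liminf_{\e\to0}\frac{h(U,\e)}{\log\log(1/\e)}\ge\alpha(\Gamma).
\]
\item Suppose that all connections are transverse, or that $Z$ is analytic and all connections are isolated. Then, for every small neighborhood $U$,
\[
\lim_{\e\to0}\frac{h(U,\e)}{\log\log(1/\e)}=\alpha(\Gamma),
\]
and $h(U)<\infty$ if $\alpha(\Gamma)=0$.
\end{enumerate}
\end{mtheorem}

An exposed chain of an analytic system is isolated, so part (2) applies to it.

It remains to treat the chains which are not exposed. For a T-chain we drop the index $e$ and rescale the chart so that $x_\gamma=y_\gamma=1$. If $\gamma$ is nested, we reverse time if necessary, so that $\psi\ge0$. We then put $\tau=\log c/\log\lambda$, which is the invariant of \cite{GS}.

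If moreover $Z$ is analytic and $\psi(1+\xi)=\kappa\xi^m+O(\xi^{m+1})$ with $\kappa\ne0$, consider the generalized H\'enon map
\[
H_\gamma(\xi,\eta)=\big(\kappa\xi^m+g_{uv}\,\xi+\eta+\tfrac{\iota}{2}g_{vv},\ \ k_u\,\xi+\iota k_v\big).
\]
The derivatives are taken at $q^-$, with $\iota=1$ if $m=2$ and $\iota=0$ otherwise. Let $h(H_\gamma)$ be its entropy on the compact set of points of $\R^2$ with bounded orbits. Finally, for integers $K\ge0$ put
\[
E(K)=\log\frac{2\,(K+1)^{K+1}}{K^K},\qquad E(0)=\log2 .
\]

\begin{mtheorem}\label{C}
Let $\gamma$ be a T-chain of $Z\in\Omega^r$ which is not exposed.
\begin{enumerate}
\item If $\gamma$ is blocked, or nested with $\tau<0$, some neighborhood of $\gamma$ contains no complete crossing orbit.
\item If $\gamma$ is nested and isolated with $\tau>0$, then $h(\gamma)\ge E(\lceil\tau\rceil-1)/T_\gamma$, and every neighborhood contains crossing horseshoes. If $Z$ is analytic, then $h(\gamma)<\infty$, and equality holds when $\tau\notin\mathbb Z$.
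\item If $Z$ is analytic and $\gamma$ is nested and isolated with $\tau=0$, then $h(\gamma)=h(H_\gamma)/T_\gamma$.
\item If $Z$ is analytic and $\gamma$ is nested and not isolated, then $h(\gamma)=0$.
\end{enumerate}
\end{mtheorem}

Under conditions (TC) of \cite{GT}, a cylinder $\mathcal R$ of crossing orbits carries the unstable cone to a section of the stable cone. There the two cones cut Jordan curves $\widehat{\mathcal C^u}$ and $\mathcal C^s$. Condition (R) asks that these curves meet, transversally and away from $\s$.

\begin{mcorollary}\label{D}
Assume {\rm(TC)}. If $\widehat{\mathcal C^u}$ has points on both sides of $\mathcal C^s$, then every neighborhood $U$ of the union of $\mathcal R$ and the local cones satisfies $h(\widetilde Z,U)=\infty$ for all $\widetilde Z$ near $Z$.

If {\rm(R)} holds, let $\gamma_1,\dots,\gamma_{2k}$ be the T-chains through $\widehat{\mathcal C^u}\cap\mathcal C^s$. Then every small neighborhood $U$ of their union satisfies
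\[
h(U,\e)\sim\frac{\log\log(1/\e)}{\min_jT_{\gamma_j}}.
\]
\end{mcorollary}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Solving the equations}
By \eqref{split}, the first component of \eqref{code} reads $\Psi_i=0$, where
\begin{equation}\label{Psi}
\begin{split}
\Psi_i&=g_{e_i}(x_i,s_iy_i)-s_{i+1}x_{i+1}\\
&=\psi_{e_i}(x_i)+\big(c_{e_i}y_{e_{i-1}}+o(1)\big)\rho_i-\big(x_{e_{i+1}}+o(1)\big)\rho_{i+1}.
\end{split}
\end{equation}
The terms $o(1)$ are uniformly small as $\delta\to0$ and $N\to\infty$. Given $\delta$, let $I_e$ be an interval centered at $x_e$, of radius at most $\delta$, on which $|k_e(x,0)-y_e|\le\delta/2$.

\begin{lemma}\label{exist}
Let $N$ be large. Take an itinerary with $n_i\ge N$ and closed intervals $J_i\subset I_{e_i}$. Suppose that $\Psi_i$ is positive when $x_i$ is one end of $J_i$ and negative when $x_i$ is the other, for all admissible values of the remaining variables. Then some code has this itinerary and satisfies $x_i\in\operatorname{int}J_i$ for all $i$. It can be taken periodic if the data are periodic.
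\end{lemma}

\begin{proof}
For large $N$, the function $y_{i+1}-k_{e_i}(x_i,s_iy_i)$ has opposite signs on the faces $y_{i+1}=y_{e_i}\pm\delta$. In the periodic case, apply the Poincar\'e--Miranda theorem to the variables of one period. In general, apply it to $(x_i,y_{i+1})$ for $|i|\le j$, with the other variables frozen, and take a convergent subsequence as $j\to\infty$.
\end{proof}

\begin{lemma}\label{trans}
There is $B>1$ such that the following hold for small $\delta$ and large $N$.
\begin{enumerate}[i)]
\item An itinerary with $n_i\ge N$ belongs to a code, periodic if the itinerary is periodic, provided that for each $i$ one of these conditions holds:
\begin{itemize}
\item $e_i$ is exposed;
\item $e_i$ is $u$-exposed and $\rho_{i+1}\ge B\rho_i$;
\item $e_i$ is $s$-exposed and $\rho_{i+1}\le\rho_i/B$.
\end{itemize}
\item No code contains a blocked connection. If $e_i$ is nested, then $\rho_{i+1}\ge\rho_i/B$ when $\psi_{e_i}\ge0$, and $\rho_{i+1}\le B\rho_i$ when $\psi_{e_i}\le0$.
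\end{enumerate}
\end{lemma}

\begin{proof}
At a fixed point of $I_e$ where $\psi_e\ne0$, the function $\Psi_i$ has the sign of $\psi_e$ for large $N$. If $\psi_e$ takes both signs, two such points serve as the ends of $J_i$.

Otherwise, take one such point and $x_e$. By \eqref{Psi}, $\Psi_i$ is negative at $x_e$ if $c_e<0$ or $\rho_{i+1}\ge B\rho_i$. It is positive there if $c_e>0$ and $\rho_{i+1}\le\rho_i/B$. The table and Lemma \ref{exist} now give i). Part ii) follows from \eqref{Psi} and $\Psi_i=0$.
\end{proof}

\begin{lemma}\label{unique}
Let $N$ and $L$ be large. Consider two codes with the same itinerary, and suppose that $|\partial_ug_{e_i}(\cdot,s_iy_i)|\ge L(\rho_i+\rho_{i+1})$ between $x_i$ and $x_i'$ for all $i$. Then the codes coincide. In particular, if all connections are transverse, the itinerary determines the code.
\end{lemma}

\begin{proof}
Let $\Delta$ be the supremum of all $|x_i-x_i'|$ and $|y_i-y_i'|$. The functions $s_ix_i$ and $s_iy_i$ are $O(\rho_i)$-Lipschitz in $(x_i,y_i)$. Subtracting the equations \eqref{code} gives
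\[
|x_i-x_i'|\le C\Delta/L,\qquad |y_{i+1}-y_{i+1}'|\le C(1/L+\rho_i)\Delta.
\]
Hence $\Delta\le\Delta/2$.
\end{proof}

\begin{lemma}\label{horse}
If $h(\Gamma)>0$, every neighborhood of $\Gamma$ contains crossing horseshoes. Their entropies are unbounded if $h(\Gamma)=\infty$.
\end{lemma}

\begin{proof}
For consecutive connections $e',e$ and $n\ge N$, consider the strip
\[
\{(s_n(xy)x,y);\ |x-x_e|\le\delta,\ |y-y_{e'}|\le\delta\},
\]
with the $C^2$ map $G_e\circ\phi^n$. Distinct connections meet the axes in distinct $\phi$-orbits. So for small $\delta$ the strips are disjoint, and so are their images.

A crossing set with $(\delta/2,N)$-codes is the suspension of a compact invariant set in the interior of finitely many strips. Apply (K) to ergodic measures on these sets. The resulting horseshoes have $(\delta,N)$-codes, and the roof is bounded above and below.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
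Put $D=\log(1/\e)$ and $\alpha=\alpha(\Gamma)$.

\smallskip
\textbf{Step 1: the lower bound.} Assume $\alpha>0$. Let $w$ be a closed path of length $L$ in an active component. Label each position of $w$ by $u$ or $s$, according to a property that its connection has, and suppose that both labels occur. The labels orient the edges of an $L$-gon without creating an oriented cycle. So there is a bijection $\pi:\mathbb Z/L\to\{1,\dots,L\}$ with $\pi(i+1)<\pi(i)$ at the labels $u$ and $\pi(i+1)>\pi(i)$ at the labels $s$.

Consider all itineraries which follow $w$ and satisfy
\[
\frac{2\pi(i)}{2L+2}\,D\le-\log\rho_i\le\frac{2\pi(i)+1}{2L+2}\,D .
\]
For small $\e$, Lemma \ref{trans} realizes all of them. By Lemma \ref{coding}, the orbits lie in $U$, at distance at least $\e$ from $P$.

Each $n_i$ is chosen freely among at least $D/C_L$ values, so these codes and their shifts have entropy at least $\log D-\log C_L$. Given $\zeta>0$, the mean roof is at most $T_w/L+\zeta$ if $\delta$ and $\e$ are small. Hence the lower limit in (1) is at least $L/T_w$.

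Now let $w$ go $j$ times around a cycle attaining $\alpha$, and then once along a fixed closed path carrying both labels. Letting $j\to\infty$ proves (1).

\smallskip
\textbf{Step 2: codes with a given itinerary.} Suppose that $Z$ is analytic and all connections are isolated. Let $m_e$ be the order of the zero $x_e$ of $\psi_e$, and put $m=\max m_e$. We claim that the codes with any fixed itinerary have entropy at most $\log m$. The argument is adapted from \cite{G}. The facts on analytic sets used below can be found in \cite{Ch}.

Choose a small $\delta_2$, and then $\delta_1$, such that on the complex disc $|x-x_e|\le\delta_1$ the function $\psi_e$ vanishes only at $x_e$, and $|k_e(x,0)-y_e|\le\delta_2/4$. In the polydisc
\[
|x_i-x_{e_i}|<\delta_1,\qquad |y_i-y_{e_{i-1}}|<\delta_2,\qquad 1\le i\le L,
\]
let $A$ be the complex analytic set defined by \eqref{code} for $1\le i<L$.

For $N$ large, independently of $L$, every solution in the closed polydisc satisfies $|x_i-x_{e_i}|\le\delta_1/2$ and $|y_{i+1}-y_{e_i}|\le\delta_2/2$ for $1\le i<L$. This remains true when all $s_i$ are multiplied by a parameter $t\in[0,1]$. So the projection of $A$ to the bidisc $\mathbb B$ of the variables $(y_1,x_L)$ is proper. By Rouch\'e's theorem, each fiber has as many points as at $t=0$, namely $\prod_{i<L}m_{e_i}\le m^L$ with multiplicity. In particular, $A$ has pure dimension $2$.

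Let $\Phi\le CL$ be the squared Euclidean distance to the center of the polydisc. Put $\omega=dd^c\Phi$, and let $\omega_0$ be the pull-back of the Euclidean form of $\mathbb B$. Fix nonnegative smooth functions $\chi_1,\chi_2$ with compact support in $\mathbb B$, such that $\chi_1=1$ on $\frac34\mathbb B$ and $\chi_2=1$ on $\operatorname{supp}\chi_1$. Integration over $A$ is a closed positive current. Two integrations by parts give
\[
\begin{split}
\int_A\chi_1\,\omega^2&=\int_A\Phi\,dd^c\chi_1\wedge\omega\le CL\int_A\chi_2\,\omega_0\wedge\omega\\
&=CL\int_A\Phi\,dd^c\chi_2\wedge\omega_0\le C'L^2\int_A\omega_0^2\le C''L^2m^L .
\end{split}
\]

Take $\delta\le\frac12\min(\delta_1,\delta_2)$. A code then gives a point of $A$. For small $\zeta$, the Euclidean $\zeta$-ball around this point lies in the polydisc and over $\frac34\mathbb B$. By Lelong's inequality, $A$ has volume at least $\pi^2\zeta^4/2$ in this ball. Hence at most $C\zeta^{-4}L^2m^L$ codes can be pairwise $2\zeta$-separated in the coordinates $1,\dots,L$. This proves the claim.

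\smallskip
\textbf{Step 3: the upper bound.} Put $T_0=\min T_e$, and take $U$ so small that $|\vartheta_i-T_{e_i}|\le T_0/2$ for all codes. Let $\mu$ be an ergodic measure on the codes of a crossing set in $U$ at distance at least $\e$ from $P$. Let $\bar h_\mu$ be the entropy of its itinerary process.

The Ledrappier--Walters inequality \cite{LW} bounds the entropy of $\mu$ by that of a factor plus the largest topological entropy of a fiber. By Step 2, $h_\mu\le\bar h_\mu+\log m$. In the transverse case $h_\mu=\bar h_\mu$, by Lemma \ref{unique}.

An isolated connection which is neither $u$- nor $s$-exposed is blocked. So the connections charged by $\mu$ lie in a single strongly connected component of the reduced graph.

Suppose first that this component is not active, and put $d_i=-\log\rho_i$. By Lemma \ref{trans}, either $d_1-d_0\le\log B$ almost surely, or $d_1-d_0\ge-\log B$ almost surely. Since $d_1-d_0$ has mean zero, $\int|d_1-d_0|\,d\mu\le2\log B$. Given $(e_0,n_0)$, the number $n_1$ is determined by the integer $n_1-\lfloor d_0/|\log\lambda_{p_1}|\rfloor$. This integer has bounded first moment, and hence bounded Shannon entropy. Therefore
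\[
\bar h_\mu\le H_\mu(e_1,n_1\mid e_0,n_0)\le C,
\]
independently of $\mu$ and $\e$. This proves (2) when $\alpha=0$.

Suppose now that the component is active, and fix $\zeta>0$. As the connections are isolated, \eqref{Psi} forces $x_i\to x_{e_i}$ when $n_i,n_{i+1}\to\infty$. So there is $N_1$ such that $|\vartheta_i-T_{e_i}|\le\zeta$ whenever $n_i,n_{i+1}>N_1$. Put $\beta=\mu\{n_0>N_1\}$. By Lemma \ref{coding} we have $n_0\le CD$, and so
\[
h_\mu\le\log m+H_\mu(e_0,n_0)\le C(N_1)+\beta\log D .
\]

The frequencies of the connections form a convex combination of simple cycles. Hence $\int T_{e_0}\,d\mu\ge1/\alpha\ge T_0$. The set where $\min(n_0,n_1)\le N_1$ has measure at most $2(1-\beta)$. Thus
\[
\int\vartheta_0\,d\mu\ge\frac1\alpha-\zeta-T_0(1-\beta)\ge\frac\beta\alpha-\zeta .
\]
Since $\int\vartheta_0\,d\mu\ge T_0/2$, we get $\beta/\int\vartheta_0\,d\mu\le\alpha(1+2\zeta/T_0)$. By Abramov's formula,
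\[
h(U,\e)\le C'(N_1)+\alpha(1+2\zeta/T_0)\log D.
\]
As $\zeta$ is arbitrary, this proves (2).\qed

\subsection{Proof of Theorem \ref{C}}
For a nested chain, \eqref{Psi} becomes
\begin{equation}\label{nest}
\Psi_i=\psi(x_i)+(\lambda^\tau+o(1))\lambda^{n_i}-(1+o(1))\lambda^{n_{i+1}},\qquad\psi\ge0 .
\end{equation}
The roof tends to $T_\gamma$ as the neighborhood shrinks. So it suffices to estimate the entropy of the shift on codes.

\smallskip
\textbf{Item (1).} A blocked chain admits no code, by Lemma \ref{trans}. If $\tau<0$, then \eqref{nest} gives $n_{i+1}<n_i$ for all $i$, which contradicts $n_i\ge N$.

\smallskip
\textbf{Item (2).} Put $K=\lceil\tau\rceil-1$, so that $0\le K<\tau$. If $n_{i+1}-n_i\le K$, then $\Psi_i<0$ at $x_i=1$. Also $\Psi_i>0$ at both ends of $I_\gamma$ for large $N$. Lemma \ref{exist} therefore realizes every sequence with $n_i\ge N$ and $n_{i+1}-n_i\le K$, with an arbitrary choice of the signs of $x_i-1$.

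Choose integers $j_1,\dots,j_L\ge0$ with sum $KL$, and use $K-j_i$ as increments, starting from $N+KL$. This gives $\binom{KL+L-1}{L-1}$ loops in $[N,N+2KL]$, which can be concatenated freely. The entropy is thus at least
\[
\log2+\frac1L\log\binom{KL+L-1}{L-1},
\]
which tends to $E(K)$ as $L\to\infty$. Lemma \ref{horse} provides the horseshoes. If $Z$ is analytic, Theorem \ref{B} gives $h(\gamma)<\infty$.

Now suppose that $Z$ is analytic and $\tau\notin\mathbb Z$. Put $R_i=\rho_i+\rho_{i+1}$. Then $|\rho_{i+1}-\lambda^\tau\rho_i|\ge R_i/C$. By \eqref{nest}, every code satisfies $n_{i+1}-n_i\le K$ and $\psi(x_i)\asymp R_i$. Hence $|x_i-1|\asymp R_i^{1/m}$.

Between two such points on the same side of $1$, we have $|\partial_ug|\asymp R_i^{1-1/m}$, which is much larger than $R_i$. By Lemma \ref{unique}, the winding numbers and the signs determine the code.

For any invariant measure, $K-(n_1-n_0)$ is a nonnegative integer variable with mean $K$. Its Shannon entropy is at most that of the geometric law with this mean, which is $E(K)-\log2$. The signs add at most $\log2$. This proves the equality.

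\smallskip
\textbf{Item (3).} By \eqref{nest}, $n_{i+1}\le n_i$. So each ergodic measure has a constant winding number $n$. Put $\rho=\lambda^n$ and $\sigma=\rho^{1/(m-1)}\ge\rho$. Then \eqref{code} says that $(x_i,y_i)$ is an orbit of
\begin{equation}\label{Fn}
F_n(x,y)=\big(g\,\ell(gk)^{-n},\ k\big),\qquad (g,k)=G(x,sy),\quad s=s_n(xy).
\end{equation}

We first bound these orbits. Let $\Delta=\sup|x_i-1|$. Then $|y_i-1|\le C(\Delta+\rho)$. Since $s_n'=O(n\rho^2)$ and $c=1$,
\[
\psi(x_i)=s_{i+1}x_{i+1}-\tilde c\,s_iy_i=O\big(\rho(\Delta+\rho)\big).
\]
So $\Delta^m\le C\rho(\Delta+\rho)$, which gives $\Delta\le C\sigma$. In the coordinates $x=1+\sigma\xi$, $y=1+\sigma\eta$, all these orbits therefore lie in a fixed disc.

Uniformly on compact subsets of $\mathbb C^2$, the identity $\sigma^m=\rho\sigma$ gives
\[
\begin{split}
g/s&=1+\sigma(\kappa\xi^m+g_{uv}\xi+\eta)+\tfrac12g_{vv}\rho+o(\sigma),\\
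k&=1+\sigma k_u\xi+k_v\rho+o(\sigma).
\end{split}
\]
Moreover $gk-sxy=O(\rho\sigma)$, and so
\[
s\,\ell(gk)^{-n}=\big(\ell(sxy)/\ell(gk)\big)^n=1+o(\sigma).
\]
Since $\rho/\sigma\to\iota$, the rescaled maps $F_n$ converge to $H_\gamma$. By Cauchy's estimates, the convergence is $C^\infty$ on compact sets. The map $H_\gamma$ is a diffeomorphism, because its Jacobian is $-k_u=\det DG(q^-)>0$.

As the neighborhood shrinks, $n\to\infty$, and (N) gives $T_\gamma h(\gamma)\le h(H_\gamma)$. Conversely, (K) provides horseshoes of $H_\gamma$ with entropy arbitrarily near $h(H_\gamma)$ when this number is positive. They persist for $F_n$ with $n$ large, which gives the opposite inequality.

\smallskip
\textbf{Item (4).} Here $\psi\equiv0$, so $\rho_{i+1}=(c+o(1))\rho_i$. If $c\ne1$, the winding numbers are strictly monotone, and there are no crossing sets near $\gamma$.

If $c=1$, they are constant. On a fixed complex neighborhood of $(1,1)$, the maps \eqref{Fn} converge to $(\tilde c(x,0)\,y,\ k(x,0))$. This is a local diffeomorphism fixing $(1,1)$. As the neighborhood of $\gamma$ shrinks, the invariant measures converge to the Dirac mass at $(1,1)$. By (N), their entropies tend to $0$.\qed

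\subsection{Proofs of Theorem \ref{A} and Corollary \ref{D}}

\begin{lemma}\label{cross}
Let $J$ be a compact arc of $\{u>0,v=0\}$ at a stable T-singularity. Let $G=(g,k)$ map a neighborhood of $J$ along crossing orbits into the part $\{v>0\}$ of the same chart. Suppose that $\psi=g(\cdot,0)$ has opposite signs at the ends of $J$, and that an open set $U$ contains the T-chains through all zeros of $\psi$. Then every $\widetilde Z$ near $Z$ has a T-network $\Gamma\subset U$ with $\alpha(\Gamma)>0$.
\end{lemma}

\begin{proof}
The sign of $g$ only records the side of the local stable manifold. Stable T-singularities, their local invariant manifolds and compact crossing arcs vary continuously with $Z$. So the hypotheses are open, and it suffices to treat $Z$.

Suppose that $\psi$ is negative at the left end of $J$, the other case being symmetric. Put
\[
x'=\sup\{x\in J;\ \psi(x)<0\},\qquad x''=\inf\{x\in J;\ x>x',\ \psi(x)>0\}.
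\]
If $x'=x''$, the chain through this point is exposed.

Otherwise $\psi$ and $\psi'$ vanish on $[x',x'']$, so $\partial_vg$ has a constant sign there. If the sign is negative, the chain through $x''$ is exposed. If it is positive, that chain is $u$-exposed and the chain through $x'$ is $s$-exposed. In all cases, the union of the two chains is active.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The equivalence of (1) and (2) follows from Lemmas \ref{coding} and \ref{trans}. The uniqueness for transverse chains follows from Lemma \ref{unique}.

\smallskip
$(1)\Rightarrow(3)$. By Theorem \ref{B} and Lemma \ref{horse}, both (3) and the statement on horseshoes follow once the hypotheses of Lemma \ref{cross} are verified. If the germ of $\psi$ takes both signs, a short arc $J$ near $q^-$ suffices.

Otherwise $\psi\ge0$ and $c<0$. Use the chart with $\ell$ constant, and take $x^+$ near $1$ with $\psi(x^+)>0$. Let $n$ be large and $\rho=\lambda^n$. Between $1$ and $x^+$ there is an interval $J$ which $\psi/\rho$ maps onto the interval with ends $1$ and $x^+$, sending ends to ends. For $x\in J$,
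\[
\phi^n(G(x,0))=\big(\psi(x)/\rho,\ \rho\,k(x,0)\big).
\]
For small $v>0$ we have $g(1,v)<0<g(x^+,v)$. So the first component of $G\circ\phi^n\circ G$ has opposite signs at the ends of $J$. The chains through its zeros follow $\gamma$ twice. They lie in $U$ if $x^+$ is near $1$ and $n$ is large.

\smallskip
$(3)\Rightarrow(1)$. If $\gamma$ is blocked, then $h(U)=0$ for small $U$. Suppose that it is nested, with $\psi\ge0$, and fix a small $U$.

Replace $X$ by $X+\nu W$. Here $W$ is a smooth bump field supported near a point of $\gamma\cap M^+$ between $q^-$ and $q^+$, and pointing out of the solid stable cone. The passages near the singularity are unchanged. For small $\nu$, the proof of Lemma \ref{coding} still codes the complete crossing orbits in $U$, with $G$ replaced by a nearby map $(g_\nu,k_\nu)$.

By the variational equation, $\partial_\nu g_\nu>0$ near $q^-$. Hence $g_\nu\ge\nu/C$ on $\{v\ge0\}$ for small $\nu>0$, and the winding numbers are bounded. All crossing sets in $U$ are then suspensions of invariant sets of one Lipschitz map on finitely many compact strips, with roof bounded below. Their entropy is bounded, so (3) fails.

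\smallskip
Finally, (3) implies $h(\gamma)=\infty$. If $Z$ is analytic and $\gamma$ is not exposed, then $h(\gamma)<\infty$ by Theorem \ref{C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Move along $\widehat{\mathcal C^u}$ from one side of $\mathcal C^s$ to the other. As in Lemma \ref{cross}, we find an arc of $\widehat{\mathcal C^u}\cap\mathcal C^s$, possibly a point, each of whose neighborhoods in $\widehat{\mathcal C^u}$ meets both sides. A slightly longer arc, with ends on opposite sides, is the trace of the orbits through an arc $J$ as in that lemma. Theorem \ref{B} then gives the first statement. Under (R), the union of the chains is a network of transverse loops, and Theorem \ref{B} gives the second.
\end{proof}

\section{A Model Realizing Every Case}\label{model}

Fix $\lambda\in(0,1)$, and let $A>1$ satisfy $4A^2-2=\lambda+1/\lambda$. In coordinates $(a,b,z)$, take
\[
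f=z,\qquad X=(-1,-A,a),\qquad Y=(A,1,b).
\]
The origin is a stable T-singularity, and $\phi(a,b)=((4A^2-1)a-2Ab,\ 2Aa-b)$ is linear with eigenvalues $\lambda^{\pm1}$. Let $(u,v)$ be eigencoordinates as in Lemma \ref{local}. Let $G$ be any smooth orientation-preserving germ of diffeomorphism sending $q^-=(1,0)$ to $q^+=(0,1)$.

Consider the arc which runs along the orbit of $\phi^{-1}(q^+)$ into the origin, and then along the orbit of $q^-$ until just after $q^-$. The function $a-b$ increases along it. So it has a thin cylindrical neighborhood whose ends are flow boxes of $X$ in $M^+$. Glue these ends by identifying
\[
\varphi^X_t(q)\quad\text{with}\quad\varphi_t^X(\phi^{-1}G(q)),
\]
for $q$ near $q^-$ and $t$ in a short interval of small positive times.

The result is a Filippov system on an oriented solid torus, with a T-chain whose global map is $G$. It is analytic if $G$ is. The solid torus embeds in $\R^3$, and by \cite{Gr} the embedding can be taken analytic near the chain in the analytic case. With $u=1+\xi$, we obtain the following examples.

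\begin{enumerate}[i)]
\item $G=(\xi,\,1+v)$ gives a transverse chain.
\item $G=(\pm\xi^2+cv,\,1-c\xi)$ with $c\neq0$ gives exposed tangencies, blocked chains, and nested chains with any value of $\tau$. In particular, a T-chain need not produce any recurrence.
\item $G=(\xi^2+v+\nu v^2,\,1-\beta\xi)$ with $\beta>0$ gives $H_\gamma=(\xi^2+\eta+\nu,\,-\beta\xi)$. This is the whole orientation-preserving H\'enon family. So item (3) of Theorem \ref{C} cannot be made more explicit without computing the entropy of that family.
\item $G=(e^{-1/\xi^2}\sin^2(1/\xi)+v/2,\ 1-\xi)$ gives a nested $C^\infty$ chain with $h(\gamma)=\infty$. Indeed, choose $j$ disjoint intervals near $\xi=0$, each joining a zero of $\psi$ to a point where $\psi>0$. For a large constant winding number, \eqref{nest} and Lemma \ref{exist} give a full shift on $j$ symbols, and $j$ is arbitrary. So analyticity is needed for the additional equivalence in Theorem \ref{A}.
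\end{enumerate}

\section{Further Directions}\label{further}

When $\tau$ is a positive integer, Theorem \ref{C} shows that an isolated nested analytic chain has positive finite entropy, but it does not give the value. For non-analytic nested chains with $\tau\ge0$, we have not decided the existence of horseshoes when $\tau=0$ or when the chain is not isolated.

Our upper bounds concern neighborhoods of finitely many connections. They do not cover a neighborhood of the whole pinched torus which appears when $\widehat{\mathcal C^u}=\mathcal C^s$. It would also be interesting to know whether, for generic systems, T-networks are the only source of infinite entropy among crossing orbits.

\appendix
\section{Proofs of Lemmas \ref{local} and \ref{coding}}

\begin{proof}[Proof of Lemma \ref{local}]
Use $a=Xf$ and $b=Yf$ as coordinates on $\s$. The Implicit Function Theorem, applied to $f(\varphi^X_t(q))/t$, gives a $C^r$ return time $-2a/X^2f(p)+o(|q|)$. The same holds for $Y$. Hence $\phi_X$ and $\phi_Y$ are $C^r$, and
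\[
D\phi_X(a,b)=(-a,\,b-2A_1a),\qquad D\phi_Y(a,b)=(a-2A_2b,\,-b),
\]
where $A_1=XYf(p)/X^2f(p)$ and $A_2=YXf(p)/Y^2f(p)$.

The matrix $D\phi$ has determinant $1$, and an eigenvalue $\nu$ has eigenvector $(1+\nu,2A_1)$. If the eigenvalues were negative, $1+\nu$ would take both signs, and one eigenline would lie in $\{ab<0\}$. So the eigenvalues are positive and $A_1>0$. Both eigenvectors then point into $\{a,b>0\}$, and we take them as the positive directions of the axes.

By Hartman's theorem \cite{H}, a $C^2$ planar saddle is $C^1$ linearizable. This gives the chart with $\ell$ constant.

In the analytic case we use the theorem of Moser and Webster \cite[\S3 and Theorem 4.1]{MW}. It concerns two holomorphic involutions of $(\mathbb C^2,0)$ whose linear parts exchange the axes and whose composition has eigenvalues off the unit circle. It provides a unique normalized biholomorphism, tangent to the identity, which puts the composition in the stated form. Our involutions reverse $\phi$, so they exchange its eigenlines. They are real, so the normalization is real by uniqueness.

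For i), the closed quadrant minus the origin lies in $\s^{c+}$ near $p$. The involution $\phi_X$ reverses the sign of $a$, and $\phi_Y$ reverses that of $b$. So if $q$ and $\phi(q)$ lie in $\s^{c+}$, then $a,b<0$ at $\phi_X(q)$, and the orbit crosses there. The time estimate follows from the return times above.

For ii), on $\s^{c+}\cap\{u<0\}$ we have $|u|\le Cv$. Under iteration, $v$ decreases and $|u|/v$ grows geometrically. So the iterates leave $\s^{c+}$ inside the chart, and the orbit cannot remain crossing. The backward case is symmetric.

For iii), at the given point $f$ and $Xf$ are $O(d)$, while $X^2f\le-1/C$ nearby. So an arc of $X$ in $\overline{M^+}$ reaches $\s$ in time $O(\sqrt d)$ in both directions. The case of $Y$ is the same.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coding}]
The $i$-th passage of a code visits the points
\[
(x_i\ell^{\,n_i-j},\ y_i\ell^{\,j}),\qquad 0\le j\le n_i,
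\]
where $\ell=\ell(s_ix_iy_i)$. They are joined by crossing arcs, and \eqref{code} joins consecutive passages. The smallest norm of these points is comparable to $\rho_i^{1/2}$. Together with Lemma \ref{local}, iii), this proves ii).

Turn $j$ has duration and diameter $O(\ell^{\,j}+\ell^{\,n_i-j})$. As $n_i,n_{i+1}\to\infty$ and $x_i\to x_{e_i}$, each turn at a fixed position before the $i$-th exit, or after the next entry, converges to the corresponding turn of $e_i$. So does the arc between this exit and this entry. Dominated convergence gives iii), and shows that the whole piece of orbit converges uniformly to $e_i$.

This proves that the orbit is complete, and it proves the first half of i). It also shows that the exit points are exactly the visits of the orbit to small discs around the points $q_e^-$. So the orbit determines its code.

Conversely, outside any given neighborhood of $P$, the network is contained in finitely many disjoint compact crossing arcs. A complete crossing orbit in a small neighborhood of $\Gamma$ must follow these arcs, and so it comes very near $P$. By Lemma \ref{local} it then meets the quadrant $\{u,v>0\}$. The axes are excluded because their orbits reach $P$ in finite time.

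The iterates of such a point move along a curve $uv=\mathrm{const}$. They leave near the positive $u$-axis, necessarily along a connection of $\Gamma$, and the same holds backwards. So the orbit passes alternately within $\delta$ of points $q^+_{e'}$ and $q_e^-$, with at least $N$ turns in between.

If such a passage goes from $(u,y)$ to $(x,v)$ in $n$ turns, then $s=\ell(uy)^n$ satisfies $u=sx$, $v=sy$ and $s=\ell(sxy)^n$. As $s$ is exponentially small in $n$, we have $s/\lambda_p^n\to1$, and hence $s=s_n(xy)$. This gives the code.

Finally, by ii), a crossing set has bounded winding numbers. On such codes the orbit and the roof depend continuously on the code, which proves the last statement.
\end{proof}

\end{document}
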